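\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\Ar}{\mathsf{A}}
\newcommand{\dist}{\operatorname{dist}}

\title{SHARP CONDITIONS FOR THE CONVERGENCE OF $J$-HOLOMORPHIC CURVES IN ASYMPTOTICALLY CYLINDRICAL ENDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be an almost complex structure on $\R^+\times V$ that tends to a translation invariant structure $J_\infty$. Bao proved that unbounded $J$-holomorphic half-cylinders converge to periodic orbits if $J-J_\infty$ decays exponentially with all derivatives, $J_\infty$ is stable and Morse--Bott, and the Hofer energy is finite. We show that uniform convergence of $J$, together with integrable decay of the single vector field $(J-J_\infty)\partial_r$, is enough. We weaken the Morse--Bott condition to an integral condition on the return map. For proper curves of finite $\omega$-energy, we need only one of stability and finite Hofer energy. We also estimate the rate of convergence. Examples show that both integral conditions are sharp, and that stability and finite Hofer energy cannot both be dropped.
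\end{abstract}

\tableofcontents

\section{Introduction}

Hofer \cite{H} discovered that a finite energy $J$-holomorphic curve in a symplectization approaches a closed Reeb orbit along a sequence of circles. Exponential convergence of the whole end was proved for non-degenerate and Morse--Bott orbits by Hofer, Wysocki and Zehnder \cite{HWZ1,HWZ4} and Bourgeois \cite{Bou}. It underlies the compactness theorem of Symplectic Field Theory \cite{BEHWZ}. Siefring \cite{Sie} showed that convergence can fail at degenerate orbits.

These results concern translation invariant $J$. Two notions of asymptotically cylindrical $J$ are in use. In \cite[Section 3.2]{BEHWZ}, $J$ tends smoothly to $J_\infty$ at no prescribed rate, but $J\partial_r=J_\infty\partial_r$ exactly. Bao \cite{Bao} lets $J\partial_r$ vary, and asks that all derivatives of $J-J_\infty$ decay exponentially. His Theorems 1 and 2 give exponential convergence of ends of finite Hofer energy when $J_\infty$ is stable and Morse--Bott. Oh and Wang \cite{OW} treat the contact case of Bao's class by another method. Gaddam and Venugopalan \cite{GV} recently reproved the cylindrical Morse--Bott case for tame $J$, with every rate below the spectral gap when $J$ is compatible. We know of no earlier convergence theorem for such ends that allows slower than exponential decay.

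This paper determines how far Bao's four hypotheses can be relaxed.
\begin{enumerate}
\item It is enough that $J\to J_\infty$ uniformly and that
\[
\int_0^\infty\sup_{[r,\infty)\times V}|(J-J_\infty)\partial_r|\,dr<\infty .
\]
This covers both earlier definitions. Convergence fails for every non-integrable rate, over every $J_\infty$ that has a periodic orbit.
\item The Morse--Bott condition can be replaced by an inequality $|F(x)|\le\Psi(|P(x)-x|)$ with $\int_0^1\Psi(g)g^{-2}dg<\infty$, where $P$ is the return map and $F$ its action. This holds, for instance, for all real analytic structures. The integral condition is again sharp.
\item For a proper curve of finite $\omega$-energy, either stability or finite Hofer energy can be omitted, but not both.
\end{enumerate}

There are two difficulties. We have no bounds on the derivatives of $J$ and no global area bound, so the usual bubbling analysis is not available. We use instead area estimates and an approximate maximum principle, in the spirit of the area bounds and energy threshold of Fish and Hofer \cite{FH}. We also have no exponential decay, so we bound the length of the path of loops by means of the action. This idea is due to \L ojasiewicz \cite{Loj} and was extended by Simon \cite{Sim} and Kurdyka \cite{Kur}. Huang and Tak\'a\v c \cite{HT} and Chill and Jendoubi \cite{CJ} applied it to gradient systems with forcing of size $s^{-1-\eta}$. Lemma \ref{lem:seq} below reaches the borderline of integrability.

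Section 2 contains the definitions and the statements. Section 3 proves the convergence theorems, and Section 4 constructs the examples. We include a result on long cylinders of small $\omega$-energy, but do not prove a compactness theorem for buildings.

\section{Asymptotically cylindrical almost complex structures}

\subsection{Definition}

Let $V$ be a closed manifold of dimension $2n+1$, and put $W=\R^+\times V$ and $S^1=\R/\Z$. All structures and curves are smooth. Negative ends reduce to positive ones by $r\mapsto-r$.

\begin{defn}\label{def:ac}
An almost complex structure $J$ on $W$ is \emph{asymptotically cylindrical} if there are a translation invariant almost complex structure $J_\infty$ and a closed $2$-form $\omega$ on $V$ such that:
\begin{itemize}
\item[(A1)] $\sup_{[r,\infty)\times V}|J-J_\infty|\to0$ as $r\to\infty$, in a translation invariant metric;
\item[(A2)] $R:=J_\infty\partial_r$ is tangent to $V$, and $i_R\omega=0$;
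\item[(A3)] $\omega(v,J_\infty v)>0$ for all nonzero $v\in\xi:=TV\cap J_\infty TV$.
\end{itemize}
\end{defn}

From now on $J$ is such a structure. Let $\phi^t$ be the flow of $R$, let $\lambda$ be the $1$-form on $V$ with $\lambda(R)=1$ and kernel $\xi$, and let $\pi:TV\to\xi$ be the projection along $R$. We call $J_\infty$ \emph{stable} if $i_Rd\lambda=0$. We use the $J_\infty$-invariant metric
\[
|b\,\partial_r+v|^2=b^2+\lambda(v)^2+\omega(\pi v,J_\infty\pi v).
\]
Put $\Delta=|J\partial_r-R|$ and $\epsilon(r)=\sup_{[r,\infty)\times V}\Delta$. Our decay condition and a weaker variant of it are
\[
\text{(D)}\quad\int_0^\infty\epsilon(r)\,dr<\infty,
\qquad\qquad
\text{(D$'$)}\quad\sum_{i=0}^\infty\ \sup_{[i,i+1]\times V}\Delta<\infty .
\]

A \emph{periodic orbit} is a pair $(\gamma,T)$, where $\gamma$ is a trajectory of $R$, $T>0$ and $\gamma(T)=\gamma(0)$. The period need not be minimal. Since $\xi$ is oriented, there is a local diffeomorphism $\iota$ from $U=S^1\times B^{2n}$ to $V$ with $\iota(t,0)=\gamma(Tt)$. We pull all structures back to $U$. There $\omega=d\beta$, where we may assume $\int_{S^1\times0}\beta=0$. Let $P$ be the first return map of $\Sigma=\{0\}\times B^{2n}$ in $U$. For $x\in\Sigma$ near $0$, let $S(x)$ be the integral of $\beta$ along the trajectory from $x$ to $P(x)$. Close this trajectory by a straight segment in $\Sigma$, and put
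\[
F(x)=S(x)+\int_{[P(x),x]}\beta .
\]

\begin{defn}
The orbit $(\gamma,T)$ is \emph{admissible} if, for some $\iota$ and some nondecreasing $\Psi:[0,\infty)\to[0,\infty)$ with $\int_0^1\Psi(g)g^{-2}dg<\infty$,
\begin{equation}\label{eq:KL}
|F(x)|\le\Psi(|P(x)-x|)\quad\text{for all $x$ near $0$.}
\end{equation}
It has \emph{exponent} $q\in(1,2]$ if one can take $\Psi(g)=Cg^q$. It is \emph{Morse--Bott} if the fixed point set of $P$ contains a submanifold through $0$ whose tangent space there is $\ker(dP(0)-1)$.
\end{defn}

For example, $\Psi(g)=g|\log g|^{-p}$ near $0$ is allowed exactly when $p>1$. If $J_\infty$ is stable and of Morse--Bott type in the sense of \cite{Bao,BEHWZ}, then every orbit is Morse--Bott: intersect the manifold of $T$-periodic points with $\Sigma$.

\begin{lem}\label{lem:adm}
A Morse--Bott orbit has exponent $2$. An orbit has some exponent $q>1$ if $\omega$ is real analytic near it, or if $|P(x)-x|\ge c|x|^m$ near $0$ for some $c>0$ and $m\in\mathbb N$.
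\end{lem}

\begin{proof}
Since $i_Rd\beta=0$, we have $dS=P^*\beta-\beta$ on $\Sigma$. Varying the segment then gives
\[
dF_x(v)=\int_0^1\omega_{(1-b)P(x)+bx}\big((1-b)\,dP_xv+bv,\ x-P(x)\big)\,db .
\]
Hence $|dF_x|\le C|P(x)-x|$, and $F(0)=0$.

In the Morse--Bott case, let $\mathcal F$ be the submanifold. Both $F$ and $dF$ vanish on $\mathcal F$ near $0$, and $dP(0)-1$ is injective on a complement of $T_0\mathcal F$. Thus $|F(x)|\le C\dist(x,\mathcal F)^2\le C'|P(x)-x|^2$.

The inequality of \L ojasiewicz \cite{Loj} says that an analytic germ $F_0$ with $F_0(0)=0$ satisfies $|F_0|\le C|dF_0|^q$ for some $q\in(1,2]$. If $\omega$ is analytic, choose $\iota|_\Sigma$ analytic. Then $P$ is the holonomy of the analytic line field $\ker\omega$, so $F$ is analytic by the formula above, and we take $F_0=F$. In the last case let $F_0$ be the Taylor polynomial of $F$ of degree $2m$. Then $|F-F_0|+|dF-dF_0|\le C|P(x)-x|^2$, and the claim follows.
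\end{proof}

\subsection{Energy of $J$-holomorphic curves}

Let $\tu=(a,u)$ be a $J$-holomorphic map from a domain in $\R\times S^1$ to $W$. We call $\Ar(X)=\int_X|d\tu|^2\,ds\,dt$ the area of a subset $X$ of the domain, and we put
\[
E_\omega(\tu)=\int|\pi\,du|^2\,ds\,dt,\qquad E_\lambda(\tu)=\sup_r\Ar(r\le a\le r+1).
\]
The curve has \emph{finite energy} if both are finite. We write $\Lambda(s)$ for the length of the loop $\tu(s,\cdot)$.

\begin{defn}
An \emph{end} is a $J$-holomorphic map $\tu:\R^+\times S^1\to W$ with $E_\omega(\tu)<\infty$ such that $a(s,t)\to\infty$ uniformly as $s\to\infty$.
\end{defn}

\begin{rem}\label{rem:bao}
The energies in \cite{Bao} use the splitting $\R\partial_r\oplus\R J\partial_r\oplus(TV\cap JTV)$. There the $\omega$-energy controls the $L^2$ norm of the last component of $d\tu$, and the $\lambda$-energy controls that of the first two components on each set $\{r\le a\le r+1\}$. So they bound our $E_\lambda$. They also bound our $E_\omega$, up to an error $CE_\lambda\sum_i\epsilon(i)^2$. By Lemma \ref{lem:proper} below, every curve in \cite[Theorem 1]{Bao} is therefore an end of finite energy.
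\end{rem}

A \emph{trivial cylinder} is a map $\tu_{\gamma,T}(s,t)=(Ts,\gamma(Tt))$, where $\gamma$ is a trajectory with $\gamma(T)=\gamma(0)$. Here we allow any $T\in\R$. The translates of $\tu$ are
\[
\tu^{[b]}(s,t)=\big(a(b+s,t)-a(b,0),\ u(b+s,t)\big).
\]
A periodic orbit $(\gamma,T)$ is a \emph{limit orbit} of an end if $\tu^{[s_k]}\to\tu_{\gamma,T}$ in $W^{1,4}_{loc}$ for some $s_k\to\infty$. The end \emph{converges} to $(\gamma,T)$ if this holds for all $s_k\to\infty$. Sobolev norms refer to an embedding of $V$ in a Euclidean space.

\subsection{Main Results}

\begin{thm}\label{thm:conv}
Let $J$ be asymptotically cylindrical and let $\tu=(a,u)$ be an end.
\begin{enumerate}
\item[(1)] Either $\tu$ has a limit orbit, or $\Lambda(s)\to\infty$. It has a limit orbit if $E_\lambda(\tu)<\infty$, and also if $J_\infty$ is stable.
\item[(2)] Let $(\gamma,T)$ be a limit orbit. Suppose that it is admissible and \textup{(D)} holds, or that it has exponent $2$ and \textup{(D$'$)} holds. Then $\tu$ converges to $(\gamma,T)$. In particular $E_\lambda(\tu)<\infty$, and
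\[
\lim_{s\to\infty}u(s,t)=\gamma(Tt),\qquad\lim_{s\to\infty}\frac{a(s,t)}s=T
\]
uniformly in $t$. If each derivative of $J$ is bounded, these limits hold in $C^\infty(S^1)$.
\end{enumerate}
\end{thm}

Let $\mathbf Av=J_\infty(\nabla_tv-T\nabla_vR)$ be the asymptotic operator, acting on sections of $TW$ along $\gamma(Tt)$. Let $\mu>0$ be the smallest positive real part of an eigenvalue of $\mathbf A$.

\begin{thm}\label{thm:rate}
Assume \textup{(D)}, and let the end $\tu$ converge to an orbit $(\gamma,T)$ of exponent $q$.
\begin{enumerate}
\item[(1)] There are $C,c>0$ such that, for large $s$,
\[
\dist(u(s,t),\gamma(Tt))\le C\varrho(s),\qquad
\varrho(s)=\int_{cs}^\infty\epsilon(r)\,dr+\begin{cases}e^{-cs},&q=2,\\ s^{-\frac{q-1}{2-q}},&q<2.\end{cases}
\]
If $J_\infty$ is stable, then also $|a(s,t)-Ts-a_0|\le C\varrho(s)$ for some $a_0$.
\item[(2)] Suppose $q=2$ and $\epsilon(r)=O(e^{-\nu r})$ with $\nu>0$. Then for some $a_0$, the difference between $\tu$ and $(Ts+a_0,\gamma(Tt))$ is $O(e^{-\kappa s})$ for every $\kappa<\min(\nu T,\mu)$. If each derivative of $J$ is bounded, the same holds for each derivative of this difference.
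\end{enumerate}
\end{thm}

By Lemma \ref{lem:adm} and Remark \ref{rem:bao}, these theorems contain Theorems 1 and 2 of \cite{Bao}. For the structures of \cite{BEHWZ} we have $\epsilon=0$, so ends converge exponentially to Morse--Bott orbits however slowly $J$ converges.

The next theorem is the counterpart of the long cylinder theorems of \cite{HWZs,BEHWZ,Bao}.

\begin{thm}\label{thm:long}
Assume that \textup{(D)} holds and that all periodic orbits are admissible. For all $E_0,\eta>0$ there is $\sigma>0$ with the following property. If $\tu:[-L,L]\times S^1\to[1/\sigma,\infty)\times V$ is $J$-holomorphic, $E_\lambda(\tu)\le E_0$ and $E_\omega(\tu)\le\sigma$, then $\dist(u(s,t),u(0,t))\le\eta$ whenever $|s|\le L-1/\sigma$.
\end{thm}

The last theorem shows that the hypotheses are needed.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $J_\infty,\omega$ satisfy \textup{(A2)} and \textup{(A3)}. Let $\mathcal N\subset V$ be a closed connected invariant submanifold on which $\phi^T$ is the identity, $T>0$; for example, one orbit or a Morse--Bott family. Let $\varepsilon>0$ be nonincreasing with $\int_0^\infty\varepsilon=\infty$. Then there are an asymptotically cylindrical $J$ with $|\nabla^l(J-J_\infty)|\le C_l\,\varepsilon(r)$ for all $l\geq0$, and an end of finite energy that has every $(\gamma,T)$ with $\gamma(0)\in\mathcal N$ as a limit orbit.
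\item[(b)] Let $\Psi\geq0$ be nondecreasing, with $\Psi(g)\ge cg/\log^2g$ near $0$ for some $c>0$, and $\int_0^1\Psi(g)g^{-2}dg=\infty$. Then there are a stable $J=J_\infty$ on $\R^+\times\mathbb T^3$ and an end of finite energy whose limit orbits fill a $2$-torus and all satisfy \eqref{eq:KL}.
\item[(c)] On $\R^+\times\mathbb T^5$ there is a $J$ satisfying \textup{(D$'$)}, with $J_\infty$ stable and $J_\infty,\omega$ real analytic, that has a non-convergent end of finite energy.
\item[(d)] There are real analytic $J=J_\infty$ and $\omega$, with $\dim V=3$, such that $R$ has no periodic orbits and yet an end exists.
\end{enumerate}
\end{thm}

The lower bound in (b) is a normalization: adding $g/\log^2g$ to $\Psi$ near $0$ does not affect the integral condition.

\section{Proof of main results}

We first bound the area and the oscillation of curves of small $\omega$-energy. Next we extract limit orbits. Then we show that a curve near an admissible orbit traces a short path in the loop space, so that it cannot leave that orbit. The rates come from the same estimate.

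\subsection{Local bounds}

For a $J$-holomorphic $\tu$, put $h=\tu_s+J_\infty\tu_t=(J_\infty-J)\tu_t$. Its components in $\R\partial_r\oplus\R R\oplus\xi$ are
\[
h_1=a_s-\lambda(u_t),\qquad h_2=\lambda(u_s)+a_t,\qquad h_3=\pi u_s+J_\infty\pi u_t .
\]
Since $(J-J_\infty)R=J(R-J\partial_r)$, we have
\begin{equation}\label{eq:h}
|h|\le|J-J_\infty|\,|\pi\,du|+C\Delta\,|d\tu| .
\end{equation}
We identify $2$-forms with functions using $ds\wedge dt$. Then
\begin{align*}
2\,da\wedge u^*\lambda&=|d\tu|^2-|\pi\,du|^2-h_1^2-h_2^2,\\
u^*\omega&=|\pi u_t|^2+\omega(h_3,\pi u_t).
\end{align*}
The first identity shows that, wherever $|J-J_\infty|\le\frac12$,
\begin{equation}\label{eq:vert}
|d\tu|^2\le4\,da\wedge u^*\lambda+2|\pi\,du|^2 .
\end{equation}
The second gives $|\pi\,du|^2\le6u^*\omega+C|h|^2$. By (A1) and \eqref{eq:h}, we can fix $r_0$ such that, wherever $a\ge r_0$, we have \eqref{eq:vert} and
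\begin{equation}\label{eq:hor}
|\pi\,du|^2\le12\,u^*\omega+C\Delta^2|d\tu|^2 .
\end{equation}
Moreover
\begin{equation}\label{eq:dl}
|u^*d\lambda|\le C|\pi\,du|\,|du|,\qquad\text{and}\qquad|u^*d\lambda|\le C|\pi\,du|^2\ \text{ if $J_\infty$ is stable.}
\end{equation}

We use two standard facts. Neither involves derivatives of $J$.

\emph{Monotonicity} \cite[Proposition 4.3.1]{Sik}. After increasing $r_0$, there are $c_0>0$ and $\rho_0\in(0,\frac12]$ with the following property. Let $\tu$ be a nonconstant $J$-holomorphic map on a compact connected domain. Let $B$ be a ball of radius $\rho\le\rho_0$ that is centered at a point of the image with $r\ge r_0$ and misses the image of the boundary. Then $\Ar(\tu^{-1}B)\ge c_0\rho^2$. The constants are uniform because, up to translation, finitely many charts suffice, in each of which one symplectic form uniformly tames all structures close to $J_\infty$.

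\emph{The elliptic estimate.} Let $D'\Subset D$ be discs, and let $I$ be a matrix function on $D$ that is uniformly close enough to a constant complex structure. Then every $v\in W^{1,4}(D)$ satisfies
\begin{equation}\label{eq:CZ}
\|v\|_{W^{1,4}(D')}\le C\big(\|v_s+Iv_t\|_{L^4(D)}+\|v\|_{L^4(D)}\big).
\end{equation}
This is the Calder\'on--Zygmund inequality \cite[Appendix B]{MS} applied to a cutoff of $v$, with the perturbation absorbed on the left.

Now let $\Omega$ be a compact disc or cylinder, and let $\tu:\Omega\to[r_0,\infty)\times V$ be $J$-holomorphic. Let $I\subset\R$ be an interval, and let $\psi\ge0$ be Lipschitz with $\psi'=1_I$ or $\psi'=-1_I$. Stokes' theorem for $\psi(a)u^*\lambda$ and \eqref{eq:vert} give
\begin{equation}\label{eq:stokes}
\Ar(a\in I)\le4\int_{\partial\Omega}\psi(a)|u^*\lambda|+4\int_\Omega\psi(a)|u^*d\lambda|+2E_\omega .
\end{equation}
The endpoints of $I$ do not matter, since $da=0$ almost everywhere on a level set of $a$.

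Take $\psi(a)=(r-a)_+$, and suppose $r-\min a\le K$. Let $\ell$ be the length of $\tu$ on $\partial\Omega\cap\{a<r\}$. By \eqref{eq:dl}, the middle term is at most $CK(\Ar(a<r)E_\omega)^{1/2}$. Therefore
\begin{equation}\label{eq:area}
\Ar(a<r)\le8K\ell+C(1+K^2)E_\omega .
\end{equation}
The analogous bound holds for $\{a>r\}$ when $\max a-r\le K$.

\begin{lem}\label{lem:thin}
Let $\tu$ and $\Omega$ be as above.
\begin{enumerate}
\item[(1)] There is $\sigma_0>0$, independent of $\tu$ and $\Omega$, such that $E_\omega\le\sigma_0$ implies $\min_{\partial\Omega}a-1\le a\le\max_{\partial\Omega}a+1$.
\item[(2)] For each $\eta>0$ there is $\sigma(\eta)\in(0,1)$ such that $\operatorname{diam}\tu(\Omega)\le\eta$ whenever $E_\omega$ and the length of $\tu|_{\partial\Omega}$ are at most $\sigma(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be a lowest point of the image, and use \eqref{eq:area} with $r=\min a+1$ and $K=1$.

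(1) If the lower bound fails, then $\ell=0$, and monotonicity at $p$ gives $c_0\rho_0^2\le CE_\omega$. This is false for small $\sigma_0$. The upper bound is symmetric.

(2) We may assume $\eta\le\rho_0$ and $\sigma\le\eta/20$. If the diameter exceeds $\eta$, the function $\dist(p,\tu)$ takes every value in $[0,\eta/2]$. Its boundary values lie in two intervals of length at most $\sigma$. So some point of the image within distance $\eta/2$ of $p$ has distance at least $\eta/20$ from $\tu(\partial\Omega)$. Monotonicity at this point gives $c_0(\eta/20)^2\le C\sigma$, which is false for small $\sigma$.
\end{proof}

\begin{lem}\label{lem:proper}
An unbounded $J$-holomorphic map $\tu:\R^+\times S^1\to W$ of finite energy is an end.
\end{lem}

\begin{proof}
Otherwise there is $r\ge r_0+3$ such that each of $a<r-3$ and $a>r+3$ occurs for arbitrarily large $s$. The set $X=\{|a-r|\le3\}$ has finite area. So, for all $s$ outside a set of finite measure, $a(\{s\}\times S^1)$ meets $[r-3,r+3]$ in an interval of length less than $1$, possibly empty.

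Choose infinitely many disjoint cylinders that are bounded by such circles and on which $a$ takes all values in $[r-3,r+3]$. For each of them, $[r-3,r+3]$ contains an interval of length $1$ free of boundary values. Monotonicity at a point over its midpoint shows that the cylinder contributes at least $c_0\rho_0^2$ to $\Ar(X)$. This is a contradiction.
\end{proof}

\subsection{Subsequence convergence}

\begin{prop}\label{prop:cpt}
Let $\tu_k:[-c_k,c_k]\times S^1\to W$ be $J$-holomorphic, with $c_k\to\infty$, $\min a_k\to\infty$ and $E_\omega(\tu_k)\to0$. Put $r_k=a_k(0,0)$. Suppose there is $E_0>0$ such that
\begin{equation}\label{eq:slab}
\limsup_{k\to\infty}\Ar(i\le a_k-r_k\le i+1)\le E_0\quad\text{for every }i\in\Z .
\end{equation}
Then a subsequence of $\tu_k^{[0]}$ converges in $W^{1,4}_{loc}$ to a trivial cylinder.
\end{prop}

\begin{proof}
Given $\eta>0$, choose $\rho\in(0,\frac14)$ with $\sigma(\eta)^2\log\frac1{4\rho}>12\pi E_0$. Fix $K$, and consider any point $z$ with $|s|\le c_k-1$ and $|a_k(z)-r_k|\le K$. For large $k$, the set $X=\{|a_k-a_k(z)|<2\}$ has area at most $6E_0$. Let $l(b)$ be the length of $\tu_k$ on $X\cap\partial B(z,b)$. By the Cauchy--Schwarz inequality,
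\[
\int_\rho^{1/4}\frac{l(b)^2}{2\pi b}\,db\le6E_0 .
\]
Hence $l(b)<\sigma(\eta)<1$ for some $b\in[\rho,\frac14]$. By Lemma \ref{lem:thin}(1), this circle contains a point where $|a_k-a_k(z)|\le1$. It therefore lies entirely in $X$. Lemma \ref{lem:thin}(2) now gives
\begin{equation}\label{eq:osc}
\operatorname{diam}\tu_k(B(z,\rho))\le\eta .
\end{equation}

The radius $\rho$ does not depend on $K$. Chaining discs from $(0,0)$, we see that the maps $\tu_k^{[0]}$ are bounded and equicontinuous on compact sets. By \eqref{eq:CZ} on small discs, they are bounded in $W^{1,4}_{loc}$. So a subsequence converges locally uniformly to a $J_\infty$-holomorphic map $\tu_\infty=(a_\infty,u_\infty)$. In a chart, $v=\tu_k^{[0]}-\tu_\infty$ satisfies
\[
v_s+J(\tu_k)v_t=\big(J_\infty(\tu_\infty)-J(\tu_k)\big)\partial_t\tu_\infty\to0 .
\]
By \eqref{eq:CZ} again, the convergence is strong in $W^{1,4}_{loc}$.

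We have $\pi\,du_\infty=0$. On the universal cover, $u_\infty=\gamma\circ\vartheta$ for a trajectory $\gamma$ and a real function $\vartheta$ with $\vartheta(0,0)=0$, and $a_\infty+i\vartheta$ is holomorphic. By \eqref{eq:osc}, the harmonic function $a_\infty$ has bounded gradient, so it is affine. It is periodic in $t$. Thus $a_\infty=Ts$ and $\vartheta=Tt$.
\end{proof}

Since $R$ has no zeros, there is $T_0>0$ such that every trivial cylinder has $T=0$ or $|T|\ge T_0$.

\begin{prop}\label{prop:sub}
Let $\tu$ be an end and let $s_k\to\infty$. Suppose that $E_\lambda(\tu)<\infty$ or that $\Lambda(s_k)$ is bounded. Then a subsequence of $\tu^{[s_k]}$ converges in $W^{1,4}_{loc}$ to a trivial cylinder with $T>0$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:cpt} to $\tu(s_k+\cdot,\cdot)$ with $c_k=s_k/2$. Condition \eqref{eq:slab} is clear if $E_\lambda<\infty$.

Suppose instead that $\Lambda(s_k)\le\Lambda_0$, and put $r_k=a(s_k,0)$. Choose $s_k'\le s_k/2$ tending to infinity so slowly that $r_k-\max a(s_k',\cdot)\to\infty$. Choose $s_k''\ge2s_k$ so large that $\min a(s_k'',\cdot)-r_k\to\infty$. Fix $i$ and put $r=r_k+i+1$.

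On $[s_k,s_k'']\times S^1$, Lemma \ref{lem:thin}(1) gives $a\ge r_k-\Lambda_0-1$. By \eqref{eq:area}, the area of $\{a<r\}$ in this cylinder stays bounded as $k\to\infty$. Apply \eqref{eq:stokes} with $\psi(a)=\min(1,(r-a)_+)$. Since the $\omega$-energy of the cylinder tends to zero, \eqref{eq:dl} shows that $\{r-1\le a\le r\}$ has area at most $4\Lambda_0+o(1)$ there. The same argument with $a$ reversed applies on $[s_k',s_k]\times S^1$. So \eqref{eq:slab} holds with $E_0=8\Lambda_0$.

It remains to show $T>0$. Lemma \ref{lem:thin}(1) gives $a(s,t)\ge\min a(s_k,\cdot)-1$ for all $s\ge s_k$, so $T\ge0$. Suppose $T=0$, and consider the continuous function $\bar\Lambda(s)=\int_s^{s+1}\Lambda$. By what we have just proved, each finite limit value of $\bar\Lambda$ at infinity equals $|T'|$ for some trivial cylinder $\tu_{\gamma',T'}$. So none lies in $(0,T_0)$. Since $0$ is a limit value, $\bar\Lambda(s)\to0$. Lemma \ref{lem:thin}(2), applied between short loops, then shows that $\tu$ is bounded. This is a contradiction.
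\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(1)]
In view of Proposition \ref{prop:sub}, it suffices to show that stability implies $E_\lambda<\infty$. Choose $s_0$ such that $a\ge r_0$ for $s\ge s_0$. Apply \eqref{eq:stokes} with $\psi(a)=\min(1,(r-a)_+)$ on $[s_0,s_1]\times S^1$, and let $s_1\to\infty$. By \eqref{eq:dl}, the area of $\{s\ge s_0,\ r-1\le a\le r\}$ is at most $4\Lambda(s_0)+CE_\omega$ for every $r$.
\end{proof}

\subsection{Length estimates}

\begin{lem}\label{lem:action}
Suppose $(\gamma,T)$ satisfies \eqref{eq:KL}. Let $y$ be a smooth loop in $U$ that is uniformly close to $t\mapsto(t,0)$, and put $g=\int_0^1|\pi\dot y|\,dt$. Then
\[
\Big|\int_y\beta\Big|\le\Psi(Cg)+Cg^2 .
\]
\end{lem}

\begin{proof}
Write $y(t)=\phi^{\theta(t)}(x(t))$ for $0\le t\le1$, with $x(t)\in\Sigma$ near $0$ and $\theta(t)$ near $Tt$. Then $|\dot x|\le C|\pi\dot y|$. Since $y$ is closed, $x(0)=P(x(1))$, and $\theta(1)-\theta(0)$ is the return time of $x(1)$. In particular $|P(x(1))-x(1)|\le Cg$.

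Because $i_Rd\beta=0$, the map $(\theta,x)\mapsto\phi^\theta(x)$ pulls $\beta$ back to
\[
\beta|_\Sigma+d\int_0^\theta\beta(R)(\phi^b(x))\,db .
\]
Hence $\int_y\beta=\int_x\beta+S(x(1))$. So $\int_y\beta-F(x(1))$ is the integral of $\beta$ over the path $x$ closed up by a segment. This closed curve has length at most $Cg$, so the integral is $O(g^2)$.
\end{proof}

For the rest of this subsection, fix a trivial cylinder $\tu_{\gamma,T}$ with $T\ne0$, such that $(\gamma,|T|)$ and $J$ satisfy one of the two hypotheses of Theorem \ref{thm:conv}(2). Put $Z_j=[j,j+1]\times S^1$. For a $J$-holomorphic map $\tu$, define $\tau(s)=\int_0^1\lambda(u_t)\,dt$ and
\begin{gather*}
\delta_j=\|\tu^{[j]}-\tu_{\gamma,T}\|_{W^{1,4}(Z_0)},\qquad e_j=\|\pi\,du\|_{L^2(Z_j)},\\
d_j=\|(\tu_s-\tau\partial_r,\ \tu_t-\tau R)\|_{L^2(Z_j)} .
\end{gather*}
Note that $d_j=0$ for every trivial cylinder.

Call $\tu:[0,N+1]\times S^1\to[r_0,\infty)\times V$ \emph{close} if $\delta_j\le\delta$ for $0\le j\le N$. We fix $\delta\in(0,1)$ so small that a close curve has two properties. First, $u$ lifts to $U$ and Lemma \ref{lem:action} applies to its loops, reversed if $T<0$. Second, the numbers $m_j=\min_{Z_j}a$ satisfy $|m_{j+1}-m_j-T|\le|T|/2$.

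Under (D) put $\epsilon_j=\epsilon(m_j)$, which is monotone in $j$. Under (D$'$) put $\epsilon_j=\max_{Z_j}\Delta\circ\tu$. Each set $[i,i+1]\times V$ meets a bounded number of the sets $\tu(Z_j)$. So in both cases
\begin{equation}\label{eq:epssum}
\sum_{j=0}^N\epsilon_j\to0\quad\text{as }\min a\to\infty,\text{ uniformly over close curves.}
\end{equation}
The constants below do not depend on $N$ or on $\tu$.

\begin{lem}\label{lem:two}
There is $K\ge2$ such that, with $\Psi_1(g)=K\Psi(Kg)+Kg^2$, every close curve satisfies
\begin{gather}
\sum_{j=m}^ne_j^2\le\Psi_1(e_m)+\Psi_1(e_n)+K\sum_{j=m}^n\epsilon_j^2\qquad(0\le m\le n\le N),\label{eq:disc}\\
d_j\le K\sum_{i=0}^Ne^{-|i-j|}(e_i+\epsilon_i)+Ke^{-j}d_0+Ke^{j-N}d_N\qquad(0\le j\le N).\label{eq:d}
\end{gather}
\end{lem}

\begin{proof}
Choose $s_j\in[j,j+1]$ with $\int_0^1|\pi u_t(s_j,t)|\,dt\le e_j$. Integrate \eqref{eq:hor} over $[s_m,s_n]\times S^1$, and use Stokes' theorem and Lemma \ref{lem:action}. This bounds $\sum_{m<j<n}e_j^2$. Adding $e_m^2+e_n^2$ gives \eqref{eq:disc}.

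For \eqref{eq:d} we may assume $0<j<N$. Put
\[
w=\lambda(u_t)-\tau-ia_t,\qquad f=d\lambda(u_s,u_t).
\]
Then $\tau'=\int_0^1f\,dt$, and $w$ has mean zero on each circle. From $f=\partial_s\lambda(u_t)-\partial_t\lambda(u_s)$ we get
\begin{equation}\label{eq:w}
w_s+iw_t=f-\tau'+\partial_t(h_2-ih_1).
\end{equation}
By \eqref{eq:dl} and the $L^4$ bound on $du$, we have $\|f\|_{L^{4/3}(Z_i)}\le Ce_i$. By \eqref{eq:h}, we have $\|h\|_{L^2(Z_i)}\le C(e_i+\epsilon_i)$.

On functions on $\R\times S^1$ with mean zero on each circle, let $\|\cdot\|_{-1}$ be the norm dual to $\zeta\mapsto\|d\zeta\|_{L^2}$. The Fourier transform and the embedding $W^{1,2}\subset L^4$ give
\begin{gather*}
\|v_s+iv_t\|_{-1}=\|v\|_{L^2},\qquad\|v_t\|_{-1}\le\|v\|_{L^2},\\
\|v\|_{-1}\le\tfrac1{2\pi}\|v\|_{L^2},\qquad\|v\|_{-1}\le C\|v\|_{L^{4/3}} .
\end{gather*}
Let $\chi(s)=e^{-|s-j|}\min(1,s,N+1-s)_+$. Then $|\chi'|\le\chi$ outside $Z_0\cup Z_N$. Applying these bounds to $\chi w$ and using \eqref{eq:w}, we find
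\[
\|\chi w\|_{L^2}\le\tfrac1{2\pi}\|\chi w\|_{L^2}+C\big(e^{-j}d_0+e^{j-N}d_N\big)+C\sum_ie^{-|i-j|}(e_i+\epsilon_i).
\]
Finally, $|\tu_t-\tau R|^2=|w|^2+|\pi u_t|^2$ and $\tu_s-\tau\partial_r=h-J_\infty(\tu_t-\tau R)$. Thus $d_j\le C(\|\chi w\|_{L^2}+e_j+\epsilon_j)$, and \eqref{eq:d} follows.
\end{proof}

The next lemma is where the two integral conditions enter.

\begin{lem}\label{lem:seq}
Let $e_j,\epsilon_j\ge0$, $0\le j\le N$, satisfy \eqref{eq:disc} with $\Psi_1$ nondecreasing. Put $g_j=\max(e_j,\epsilon_j)$.
\begin{enumerate}
\item[(1)] If $\epsilon_j$ is monotone, then for every $G>0$,
\[
\sum_{g_j\le G}e_j\le4\int_0^{2G}\frac{\Psi_1(g)}{g^2}\,dg+(2K+1)\sum_j\epsilon_j .
\]
\item[(2)] If $\Psi_1(g)\le K'g^2$ with $K'\ge K$, then $\sum e_j\le C(K')\,(e_0+e_N+\sum\epsilon_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $g>0$, let $m$ and $n$ be the first and last indices with $g_j\le g$, if there are any. By monotonicity, $\epsilon_j\le g$ for $m\le j\le n$. So \eqref{eq:disc} gives
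\[
\sum_{g_j\le g}e_j^2\le2\Psi_1(g)+K\sum_{\epsilon_j\le g}\epsilon_j^2 .
\]
Multiply by $g^{-2}$ and integrate over $(0,2G)$. The last term contributes at most $K\sum\epsilon_j$. On the left, an index with $0<g_j\le G$ contributes at least $e_j^2/(2g_j)\ge(e_j-\epsilon_j)/2$. This proves (1).

(2) Add $e_0$ to $\epsilon_0$ and $e_N$ to $\epsilon_N$, and extend both sequences by zero. Then
\[
\sum_{i=m}^ne_i^2\le K'\Big(e_m^2+e_n^2+\sum_{i=m}^n\epsilon_i^2\Big)
\]
for all integers $m\le n$. Fix $j$, and put $S_k=\sum_{|i-j|\le k}e_i^2$ and $\theta=1-1/K'$. For $k\ge1$ we obtain $S_{k-1}\le\theta S_k+\sum_{|i-j|\le k}\epsilon_i^2$. Iteration gives $e_j^2=S_0\le C\sum_i\theta^{|i-j|}\epsilon_i^2$. Hence $e_j\le C\sum_i\theta^{|i-j|/2}\epsilon_i$, and we sum over $j$.
\end{proof}

\begin{prop}\label{prop:stay}
Let $\tu_k:[0,N_k+1]\times S^1\to W$ be $J$-holomorphic, with $\min a_k\to\infty$, $E_\omega(\tu_k)\to0$ and $\delta_0(\tu_k)\to0$. Assume:
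\begin{itemize}
\item[$(*)$] whenever $0\le j_k<N_k$ and $\delta_{j_k}(\tu_k)\le1$ along a subsequence, a further subsequence of $\tu_k^{[j_k]}$ converges in $W^{1,4}(Z_0\cup Z_1)$ to a trivial cylinder.
\end{itemize}
Then $\max_{j\le N_k}\delta_j(\tu_k)\to0$.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, the maximum exceeds some $\delta'\in(0,\delta]$. Let $j_k+1$ be the first index with $\delta_j(\tu_k)>\delta'$. Then $\tu_k$ is close on $[0,j_k+1]\times S^1$. By $(*)$ we may assume that $\tu_k^{[j_k]}\to\tu_{\gamma',T'}$ on $Z_0\cup Z_1$. In particular $d_0$ and $d_{j_k}$ tend to zero.

We have $\max e_j\to0$. So \eqref{eq:epssum} and Lemma \ref{lem:seq} give $\sum_{j\le j_k}(e_j+\epsilon_j)\to0$. By \eqref{eq:d},
\[
\|u_k(j_k,\cdot)-u_k(0,\cdot)\|_{L^2(S^1)}\le C\sum_{j\le j_k}d_j\to0 .
\]
Therefore $\gamma'(T't)=\gamma(Tt)$ for all $t$, and the two trivial cylinders coincide. Then $\delta_{j_k+1}(\tu_k)\to0$, a contradiction.
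\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(2)]
There are integers $i_k\to\infty$ with $\delta_{i_k}(\tu)\to0$. Apply Proposition \ref{prop:stay} to $\tu(i_k+\cdot,\cdot)$, with arbitrary $N_k$. Condition $(*)$ follows from Proposition \ref{prop:sub}, since a block with $\delta_j\le1$ contains a loop of bounded length. We conclude that $\delta_j(\tu)\to0$, which is convergence.

The two uniform limits follow from the embedding $W^{1,4}\subset C^0$. The blocks $Z_j$ have bounded area, and boundedly many of them meet $\{r\le a\le r+1\}$, so $E_\lambda<\infty$. If each derivative of $J$ is bounded, elliptic bootstrapping \cite[Appendix B]{MS} bounds each derivative of $\tu$, and the convergence is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Suppose the conclusion fails for curves $\tu_k$ with $\sigma_k\to0$, at points $(s_k,t_k)$. After the substitution $(s,t)\mapsto(-s,-t)$ we may assume $s_k\ge0$. Proposition \ref{prop:cpt} applies to the translates by any sequence in $[-1,s_k]$. In particular $(*)$ holds for $N_k=\lfloor s_k\rfloor$, and we may assume $\tu_k^{[0]}\to\tu_{\gamma,T}$.

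If $T\ne0$, Proposition \ref{prop:stay} gives a contradiction. If $T=0$, note that $\int_s^{s+1}\Lambda_k$ has no limit values in $(0,T_0)$ for $s\in[-1,s_k]$. By continuity it tends to zero uniformly there. Lemma \ref{lem:thin}(2), applied between short loops in $[-1,0]$ and $[s_k,s_k+1]$, gives a contradiction.
\end{proof}

\subsection{Decay estimates}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Since $\delta_j\to0$, Lemmas \ref{lem:two} and \ref{lem:seq} apply to all intervals of large indices. We have $\Psi_1(g)\le Cg^q$ for small $g$. Put
\[
I_m=\sum_{j\ge m}\epsilon_j,\qquad X_m=\sum_{j\ge m}(e_j+\epsilon_j).
\]
Both are finite, and $I_m\le C\int_{cm}^\infty\epsilon$. We allow $c$ to decrease from line to line.

\emph{Step 1: $X_m\le C\varrho(m)$.} Letting $n\to\infty$ in \eqref{eq:disc} gives
\begin{equation}\label{eq:tail}
\sum_{j\ge m}e_j^2\le Ce_m^q+K\epsilon_mI_m .
\end{equation}
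Take a small $G>e_m+\epsilon_m$. The indices $j\ge m$ with $g_j>G$ have $e_j>G$. By \eqref{eq:tail}, these $e_j$ sum to at most $CG^{q-1}+KI_m$. Lemma \ref{lem:seq}(1) handles the other indices. Letting $G$ decrease to $e_m+\epsilon_m$, we get
\[
X_m\le C_1(X_m-X_{m+1})^{q-1}+C_1I_m .
\]
For $M\le m\le2M$ put $Y_m=X_m-C_1I_M$. If $Y_{2M}>0$, then $Y_m-Y_{m+1}\ge cY_m^p$ for $M\le m<2M$, where $p=1/(q-1)$. For $q=2$ this gives $Y_{2M}\le Ce^{-cM}$. For $q<2$ it gives $Y_{m+1}^{1-p}-Y_m^{1-p}\ge c(p-1)$, so $Y_{2M}\le CM^{-(q-1)/(2-q)}$. This proves Step 1.

\emph{Step 2: proof of (1).} Apply \eqref{eq:d} on $[M,N+1]\times S^1$, let $N\to\infty$, and sum over $j\ge2M$. By Step 1 we get $\sum_{j\ge m}d_j\le C\varrho(m)$. Also $\int_j^{j+1}|\tau'|\le Ce_j$. Hence
\[
\|u(s,\cdot)-\gamma(T\cdot)\|_{L^2(S^1)}+|\tau(s)-T|\le C\varrho(s).
\]
Work in the coordinates of $\R\times U$. Let $\tu_0$ be a vertical translate of $\tu_{\gamma,T}$ and put $v=\tu-\tu_0$. Then
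\begin{equation}\label{eq:v}
v_s+J(\tu)v_t=TJ(\tu)\big(R(\tu)-R(\tu_0)\big)-T(\partial_r+JR)(\tu),
\end{equation}
and the last term is $O(\epsilon(a))$. Choose $\tu_0$ so that the first component of $v$ has mean zero on $Z_{j-1}\cup Z_j\cup Z_{j+1}$. The bounds above and the Poincar\'e inequality give $\|v\|_{W^{1,2}}\le C\varrho(j)$ on this set. By \eqref{eq:CZ} and \eqref{eq:v}, $\|v\|_{W^{1,4}(Z_j)}\le C\varrho(j)$. Thus $\delta_j\le C\varrho(j)$, which gives the first claim.

Let $\bar a(s)=\int_0^1a\,dt$. Then $|a-\bar a|\le C\varrho(s)$ and $\bar a'=\tau+\int_0^1h_1\,dt$. So
\begin{equation}\label{eq:abar}
\int_m^\infty|\bar a'-T|\le CX_m+\int_m^\infty|\tau-T| .
\end{equation}
If $J_\infty$ is stable, \eqref{eq:dl} and \eqref{eq:tail} give $|\tau-T|\le C\sum_{j\ge l}e_j^2\le C(e_l+\epsilon_l)$ on $[l,l+1]$. The right side of \eqref{eq:abar} is then at most $CX_m$, and the second claim follows.

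\emph{Step 3: proof of (2).} Now $\varrho$ decays exponentially, and so does the right side of \eqref{eq:abar}, without stability. So for one fixed $\tu_0$ we have $e^{\kappa_0s}v\in W^{1,2}$ near infinity, for all small $\kappa_0>0$. Let $\kappa_0<\kappa<\min(\nu T,\mu)$. Multiply $v$ by a cutoff function of $s$ that is supported far out and equals $1$ near infinity, and call the result $\hat v$. By \eqref{eq:v} and (A1),
\[
(\partial_s+\mathbf A)\hat v=B_0\hat v+B_1\hat v_t+b .
\]
Here the matrix functions $B_0,B_1$ are as uniformly small as we wish, and both $e^{\kappa_0s}b$ and $e^{\kappa s}b$ lie in $L^2$.

We use a standard fact about translation invariant elliptic operators on $\R\times S^1$ \cite{Kon,LM}. The operator $\partial_s+\mathbf A:e^{-\kappa s}W^{1,2}\to e^{-\kappa s}L^2$ is invertible if $\kappa$ is not the real part of an eigenvalue of $\mathbf A$. The inverses for two weights agree on their common domain if no such real part lies between the weights.

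Solve for $\hat v$ by a Neumann series in the weight $\kappa_0$. The same series converges in the weight $\kappa$, so $e^{\kappa s}\hat v\in W^{1,2}$. By \eqref{eq:CZ} and \eqref{eq:v}, $|v|=O(e^{-\kappa s})$. If each derivative of $J$ is bounded, then so is each derivative of $v$. Interpolation then gives the decay of the derivatives, with an arbitrarily small loss in $\kappa$.
\end{proof}

\section{Examples}

This section proves Theorem \ref{thm:sharp}. Let $Y$ be an $r$-dependent vector field on $V$ that tends to zero as $r\to\infty$. Put
\[
J_Y=(1+Y\otimes dr)\,J_\infty\,(1-Y\otimes dr).
\]
This is an almost complex structure with $J_Y(\partial_r+Y)=R$ and $J_Y=J_\infty$ on $\xi$. The difference $J_Y-J_\infty$ is a polynomial in $Y$ without constant term. Fix a smooth function $\zeta\ge0$ with support in $(0,1)$ and integral $1$.

\subsection{The decay condition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
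Replace $\varepsilon$ by $\min(\varepsilon,1/(1+r))$. This function is square integrable, and by Cauchy condensation it is still not integrable.

The circle $\R/T\Z$ acts on $\mathcal N$. By the principal orbit theorem, the union $\mathcal N_0$ of the principal orbits is open, dense and connected, and it is a principal circle bundle. Invariant vector fields on $\mathcal N$ therefore span the tangent spaces of $\mathcal N_0$, and any two points of $\mathcal N_0$ are joined by finitely many of their flow segments.

So there is a sequence $p_0,p_1,\dots$ accumulating at every point of $\mathcal N$, such that the flow of an invariant field $Y_k$ takes $p_{k-1}$ to $p_k$ in time $b_k>0$. Extend $Y_k$ to $V$, and rescale $Y_k$ and $b_k$ so that $\|Y_k\|_{C^k}\le1$. Choose integers $0=n_0<n_1<\cdots$ and numbers $\theta_k\in(0,1]$ with $\theta_k\sum_{n_{k-1}\le j<n_k}\varepsilon(j+1)=b_k$. Define
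\[
Y(r)=\theta_k\,\varepsilon(j+1)\,\zeta(r-j)\,Y_k\qquad\text{for }r\in[j,j+1],\ n_{k-1}\le j<n_k .
\]
Then $J_Y$ satisfies the required bounds. Let $p(r)$ be the integral curve of $Y$ starting at $p_0$, so that $p(n_k)=p_k$. Put
\[
\tu(s,t)=\big(Ts,\ \phi^{Tt}(p(Ts))\big).
\]
By invariance, $\tu_s=T(\partial_r+Y)$ and $\tu_t=TR$. So $\tu$ is $J_Y$-holomorphic. Its energy is finite because $\varepsilon\in L^2$, and it has the stated limit orbits.
\end{proof}

\begin{rem}
Suppose instead that $\varepsilon$ is integrable, and take $Y=\varepsilon(j+1)\zeta(r-j)R$ on $[j,j+1]$. The same formula gives a convergent end with $\dist(u(s,t),\gamma(Tt))\ge c\int_{Ts+2}^\infty\varepsilon$ for large $s$. So the rate $s^{1-p}$ that Theorem \ref{thm:rate}(1) gives for $q=2$ and $\epsilon=O(r^{-p})$ is optimal. So is the threshold $\nu T$ in Theorem \ref{thm:rate}(2).
\end{rem}

\subsection{Degenerate orbits}

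We use Floer's correspondence between gradient lines and holomorphic cylinders, as in \cite{Bou,Sie}. Let $M=(\R/2\pi\Z)^{2n}$ carry its flat metric, its complex structure $i$ and the form $\omega_0=\langle i\cdot,\cdot\rangle$. For $H:M\to\R$ put
\[
V=S^1\times M,\qquad\omega=\omega_0+d\theta\wedge dH,\qquad R=\partial_\theta+i\nabla H,\qquad J_\infty|_{TM}=i .
\]
Then (A2) and (A3) hold, and $J_\infty$ is stable because $\lambda=d\theta$. For $Y:\R^+\to\R^{2n}$, the map $(s,t)\mapsto(s,t,p(s))$ is $J_Y$-holomorphic exactly when
\begin{equation}\label{eq:ode}
\dot p=-\nabla H(p)+Y(s).
\end{equation}
Suppose $Y$ tends to zero and is square integrable. The identity $\frac d{ds}H(p)=-|\nabla H|^2+\langle\nabla H,Y\rangle$ then shows that $\nabla H(p)\in L^2$. So the map is an end of finite energy.

Consider the orbit of period $1$ over a point where $H$, $dH$ and the Hessian of $H$ vanish. The return map is the time one map of $i\nabla H$. Near the point, this field varies by at most $\frac12|\nabla H(p)|$ along the trajectory from $p$ to $P(p)$, and $H$ is constant along it. Taking $\beta=\beta_0-H\,d\theta$ with $d\beta_0=\omega_0$, we get
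\begin{equation}\label{eq:FH}
|P(p)-p|\ge\tfrac12|\nabla H(p)|,\qquad|F(p)+H(p)|\le C|\nabla H(p)|^2 .
\end{equation}
For example, a function equal to $x^m$ near $0$, with $m\ge3$, gives exponent $q=m/(m-1)$. It has gradient lines that converge like $s^{-1/(m-2)}$, which is the power in Theorem \ref{thm:rate}(1).

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
We compose a variant of Siefring's spiral \cite{Sie} with a profile adapted to $\Psi$.

Put $\Psi_0(g)=\min(\Psi(g/4)/3,g)$. It satisfies the same hypotheses as $\Psi$, with a new constant $c$. Indeed, if $\Psi_0(g)=g$ for arbitrarily small $g$, then each such interval $[g,2g]$ contributes at least $\frac12$ to the integral. For large real $k$ define
\[
Q(k)=\int_0^1\zeta(b)\Psi_0(e^{-k-b})\,db+ce^{-k}k^{-2},\qquad b_0(k)=-e^kQ'(k).
\]
Then $Q(k)\le2\Psi_0(e^{-k})$, and $Q$ and all its derivatives are $O(e^{-k})$. So $b_0$ and its derivatives are bounded, and $b_0\ge ck^{-2}$. Since $\int^\infty e^kQ\,dk=\infty$, integration by parts gives $\int^\infty b_0=\infty$.

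Let $\ell(k)$ be a primitive of $b_0$, and define $\varphi$ near $+\infty$ by $\varphi(\ell(k))=Q(k)$. Then $\varphi'(\ell(k))=-e^{-k}$, so $0<\varphi\le2\Psi_0(|\varphi'|)$. The derivative $\varphi^{(m)}=(b_0^{-1}\partial_k)^mQ$ is $O(e^{-k}k^{C_m})$, and $\ell\le Ck$. So $\varphi$ and all its derivatives decay exponentially.

Let $n=1$, with coordinates $(x,y)$. For small $x>0$ put
\[
z=1/x-y,\qquad G=1/x-2\sin z,\qquad H=\varphi(G).
\]
Put $H=0$ for small $x\le0$. This defines a smooth function near $\{x=0\}$, which we extend to $M$. Since $dG(\partial_y-x^2\partial_x)=1$, we have $|\nabla G|\ge\frac12$. Hence $0\le H\le2\Psi_0(2|\nabla H|)$ near $\{x=0\}$. By \eqref{eq:FH}, with $g=|P(p)-p|$,
\[
|F(p)|\le\tfrac23\Psi(g)+Cg^2\le\Psi(g)
\]
near each point of $\{x=0\}$.

Take a solution of \eqref{eq:ode} with $Y=0$ that starts at a very small $x>0$. It is a reparametrized gradient line of $G$. Along it $G$ increases, and $G$ has no critical points, so $x\to0$. Moreover
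\[
\langle\nabla z,\nabla G\rangle=-1+(1-2\cos z)(1+x^{-4})
\]
is negative for $z\in2\pi\Z$ and positive for $z\in\pi+2\pi\Z$. So a real lift of $z$ stays bounded, and $y=1/x-z\to\infty$. The limit set of the solution is the whole circle $\{x=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $n=2$. We use three coordinates $x,y,z$ and keep the fourth constant. Write $\hat x=\sin x$, $\hat y=\sin y$, $\hat z=\sin z$, and put
\begin{align*}
H&=\hat x\hat y^9-(1+\hat x)\,\hat z^2(3\hat y^3-2\hat z)\\
&=-\hat y^9+(1+\hat x)(\hat y^3-\hat z)^2(\hat y^3+2\hat z).
\end{align*}
Thus $\nabla H=\nabla(\hat x\hat y^9)$ on $\{z=0\}$, and $\nabla H=-\nabla\hat y^9$ on $\{\hat z=\hat y^3\}$. We construct a path $p$ and define $Y$ by \eqref{eq:ode}. The \emph{cost} of a piece of the path is its contribution to $\sum_i\sup_{[i,i+1]}|Y|$.

Let $\delta$ be small, and let $[y_-,y_+]$ be $[\delta,2\delta]$ or $[-2\delta,-\delta]$. A \emph{cycle} starts at $(x,y_+,0)$ with $x\in[0.4,1.1]$ and consists of four moves.
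\begin{enumerate}
\item Follow $-\nabla H$ inside $\{z=0\}$ until $y=y_-$. Here $Y=0$, $\dot y<0$ and $dx/dy=\tan y/(9\tan x)$. So $x$ changes by an amount comparable to $\delta^2$. It decreases if $y>0$ and increases if $y<0$.
\item In unit time, move $z$ linearly to the surface $\hat z=\hat y^3$. Here $|Y|=O(\delta^3)$.
\item Stay on this surface with $x$ fixed and $\dot y=9\hat y^8\cos y$, until $y=y_+$. This takes time $O(\delta^{-7})$, and $|Y|=|\dot z|=O(\delta^{10})$.
\item In unit time, move $z$ linearly back to $0$. Again $|Y|=O(\delta^3)$.
\end{enumerate}
A cycle costs $O(\delta^3)$. So $O(\delta^{-2})$ cycles carry $x$ across $[\frac12,1]$, in either direction, at cost $O(\delta)$.

Do this for $\delta=2^{-k}$, $k\ge k_0$, in alternating directions. Between two stages move $y$ linearly in unit time, at cost $O(\delta)$. The total cost is finite, and $x$ does not converge. Finally, round off the corners of the path. Near a corner, $|Y|$ can be kept below the larger of its one-sided values plus an arbitrarily small amount, so the cost stays finite. Since $\Delta=|Y|$, the structure $J_Y$ satisfies (D$'$).
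\end{proof}

\subsection{An end without limit orbits}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(d)]
Take a matrix in $SL_2(\Z)$ with eigenvalues $e^{\pm b}$, $b>0$. In eigencoordinates $(x_1,x_2)$, the integer lattice becomes a lattice $\Gamma$ with no nonzero vector on the axes. Let $V$ be the quotient of $(\R^2/\Gamma)\times\R$ by
\[
(x_1,x_2,y)\mapsto(e^{-b}x_1,\ e^bx_2,\ y+b).
\]
The following objects descend to $V$ and satisfy (A2) and (A3):
\[
R=e^{-y}\partial_{x_1},\qquad J_\infty\partial_y=e^y\partial_{x_2},\qquad\omega=e^{-y}dy\wedge dx_2 .
\]
The field $R$ has no periodic orbits. Choose $(v_1,v_2)\in\Gamma$ with positive entries, and define $\tu$ by
\[
a=v_1\big(s+\tfrac12v_2s^2\big),\qquad(x_1,x_2)=(v_1t,v_2t),\qquad y=\log(1+v_2s).
\]
Then $\tu_s=v_1e^y\partial_r+v_2e^{-y}\partial_y$, so $J_\infty\tu_s=\tu_t$. Moreover $|\pi\,du|^2=2v_2^2(1+v_2s)^{-2}$ is integrable. So $\tu$ is an end. It has $\Lambda(s)\to\infty$ and $E_\lambda(\tu)=\infty$, and is thus an explicit instance of the feral behavior studied in \cite{FH}.
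\end{proof}

\end{document}
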